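\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sd}{\mathsf d}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title[Optimal fluctuation bounds for reaction-diffusion models]{Optimal fluctuation bounds for particle-based stochastic reaction-diffusion models at every reaction radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

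\begin{document}

\begin{abstract}
Heldman, Isaacson, Ma and Spiliopoulos proved that particle-based stochastic reaction-diffusion (PBSRD) models with fixed smooth kernels have Gaussian fluctuations about their mean-field limit. We determine the error of this approximation for networks of first and second order reactions with bounded measurable kernels of arbitrary radius $\eps$ and independent initial particles. At system size $\gamma$ the Berry--Esseen error is $O(G(\eps)/\sqrt\gamma)$, where $G(\eps)$ is $1$, $\log(e/\eps)$ or $\eps^{2-d}$ for $d=1$, $d=2$ or $d\ge3$. This order is attained, so the approximation holds for all networks exactly when $G(\eps)=o(\sqrt\gamma)$. With the exact mean and covariance, Gaussian approximation holds at the optimal Wasserstein rate $\gamma^{-1/2}$ for every radius, including diffusion-limited reactions of arbitrary intensity.
\end{abstract}

\maketitle

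\section{Introduction}

We study the accuracy of Gaussian approximations to PBSRD models. In these models molecules perform Brownian motions, and nearby molecules react at rates that depend on their positions. As the system size $\gamma$ grows, the concentration field $\mu_t$ approaches the solution $\bar\mu_t$ of a nonlocal reaction-diffusion system \cite{IMS22,LLN}. The main theorem of Heldman, Isaacson, Ma and Spiliopoulos \cite{HIMS} gives the next term,
\begin{equation}\label{eq:approx}
\mu_t\approx\bar\mu_t+\gamma^{-1/2}\,\bar\Xi_t ,
\end{equation}
where $\bar\Xi$ solves the linearized equation with Gaussian noise. That theorem has no rate. It requires fixed kernels with $2\lceil d/2\rceil+4$ bounded derivatives, which excludes the indicator kernel of the Doi model. It also assumes finite spatial moments and a deterministic bound on the total concentration.

In applications the reaction radius $\eps$ is small, and it is for small $\eps$ that the nonlocal system approximates the usual mass-action PDEs \cite{IMS21}. One therefore wants the error of \eqref{eq:approx} as a function of both $\gamma$ and $\eps$. Theorem~\ref{T:main} shows that its worst-case order is
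\[
\min\Big\{1,\frac{G(\eps)}{\sqrt\gamma}\Big\},\qquad
G(r)=\begin{cases}1,&d=1,\\ \log(e/r),&d=2,\\ r^{2-d},&d\ge3.\end{cases}
\]
The result holds on every finite time interval, for unequal diffusivities, and for bounded measurable kernels and observables. It needs neither a population bound nor spatial moments. Beyond the threshold $G(\eps)\asymp\sqrt\gamma$ the fluctuations remain Gaussian. Theorem~\ref{T:gauss} proves this with error $O(\gamma^{-1/2})$ uniformly in $\eps$, including the diffusion-limited scale $G(\eps)\asymp\gamma$.

Quantitative central limit theorems are known for mean-field coagulation \cite{Kol} and for McKean--Vlasov systems \cite{BD,HZZ}. For moderately interacting diffusions see \cite{Oel,Hub}. Nonequilibrium fluctuations of Brownian particles with short-range reactions have been obtained for particular annihilation models \cite{Dit,Kot,CF}. At the diffusion-limited scale there are laws of large numbers \cite{Szn,HR} and an equilibrium fluctuation theorem in the plane \cite{RR}. We know of no published rate-optimal Gaussian approximation for reaction networks that is uniform in the radius.

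The proof follows the effect of deleting one or two initial particles, in the spirit of the interaction graphs of Graham and M\'el\'eard \cite{GM}. The difficulty is that reaction rates are unbounded as $\eps\to0$. We control local densities by a function that is a supersolution for all diffusivities at once. It is related to the anomalous self-similar solutions of Barenblatt's equation \cite{KPV}; compare \cite{FMT} for global bounds on the local PDEs. The main new estimate, Proposition~\ref{P:tree}, shows that two perturbations meet with probability of order $1/\gamma$, even when weighted by their sizes. We combine it with Stein's method, using the resampling approach of Chatterjee \cite{Cha} and a monotonicity argument of Shao and Zhang \cite{SZ}.

Some questions are not settled here. We assume independent initial particles, whereas \cite{HIMS} allows dependence. At the diffusion-limited scale we do not identify the limits of the mean and covariance. The radius-independent rate is proved for Wasserstein and smooth distances, and not for the Kolmogorov distance.

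Section~\ref{S:summary} summarizes the results for one reaction. Sections~\ref{S:notation} and~\ref{S:model} give the notation, the model and the assumptions. Section~\ref{S:main} states the results, and Section~\ref{S:example} proves sharpness. Section~\ref{S:proof} proves the upper bounds, using auxiliary lemmas from the appendix.

\section{Summary of the error bounds for the $A+B\leftrightarrows C$ reaction}\label{S:summary}

Consider the Doi model in $\R^3$. An $A$ and a $B$ within distance $\eps$ bind at rate $k_+/(\gamma\eps^3)$, and a $C$ splits at rate $k_-$ into an $A$ and a $B$ within distance $\eps$. Let $X$ be the number of $C$ molecules in a given Borel set at time $t$. Let $\gamma\bar c$ and $\gamma v$ be the mean and variance predicted by \eqref{eq:approx}. With $\mathcal N$ the standard normal distribution function, we obtain
\[
\sup_x\Big|\PP\Big(\frac{X-\gamma\bar c}{\sqrt{\gamma v}}\le x\Big)-\mathcal N(x)\Big|\lesssim\frac1{v\,\eps\sqrt\gamma},
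\qquad
\Big|\frac{\Var X}{\gamma}-v\Big|\lesssim\frac{\log\gamma}{\gamma\eps}.
\]
Thus \eqref{eq:approx} is valid for $\eps\gg\gamma^{-1/2}$, and its variance remains valid for $\eps\gg\gamma^{-1}\log\gamma$. For every $\eps\in(0,1]$, the Wasserstein distance $d_W$ satisfies
\[
d_W\Big(\frac{X-\E X}{\sqrt{\Var X}},\,\mathcal N\Big)\lesssim\frac{\gamma}{(\Var X)^{3/2}} .
\]
When $\eps=O(1/\gamma)$, the last bound is also uniform in $k_+$.

\section{Notation and preliminary definitions}\label{S:notation}

A particle has a state $z=(j,x)\in\mathbb S=\{1,\dots,J\}\times\R^d$ and diffuses with generator $D_j\Delta$. By a linear change of time we assume $D_j\ge1$. We regard $D$ as a function on $\mathbb S$. Let $p_s$ be the heat kernel, with $\partial_sp_s=\Delta p_s$, and let $P_s$ convolve species $j$ with $p_{D_js}$. For a measure $v$ on $\mathbb S$, $\|v\|$ is its total variation. The expressions $p_s*v$ and $v(B(x,r))$ refer to its spatial marginal.

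Throughout, $\gamma\ge2$, $0<\eps\le1$, $T<\infty$ and
\[
\delta=G(\eps)/\gamma .
\]
We use the elementary estimate
\begin{equation}\label{eq:green}
1+\int_{\rho^2}^{\rho^2+1}p_s(y)\,ds\asymp G\big((|y|+\rho)\wedge1\big),\qquad\rho>0 .
\end{equation}
The Kolmogorov and Wasserstein-1 distances are $d_K$ and $d_W$. For $\Phi\in C^3(\R^k)$ set
\[
\|\Phi\|_{(q)}=\sup_x\sum_{l_1,\dots,l_q}|\partial_{l_1}\cdots\partial_{l_q}\Phi(x)| .
\]
Constants $c,C>0$ depend on $d$, $T$, the diffusivities, the list of reactions and the constant $\Lambda\ge1$ below. They do not depend on $\gamma$, $\eps$ or $k$.

\section{The model, assumptions and mean field limit}\label{S:model}

\subsection{Process level description and assumptions}
There are finitely many reactions $\ell$, each with one or two reactants and at most two products. A particle at $x$ undergoes a first order reaction at rate $K_\ell(x)$. An unordered pair at $x,x'$ undergoes a second order reaction at rate $\gamma^{-1}K_\ell(x,x')$. Let $\nu_t$ be the counting measure of the particles, and put
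\[
\mu_t=\nu_t/\gamma,\qquad m_t=\E\mu_t .
\]

\begin{assumption}\label{A:rate}
The kernels are nonnegative and Borel, with $K_\ell(x)\le\Lambda$ and
$K_\ell(x,x')\le\Lambda\eps^{-d}1_{\{|x-x'|\le\eps\}}$.
\end{assumption}

\begin{assumption}\label{A:place}
A reaction that preserves the number of particles changes species but not positions. The product of a merger is placed at $\vartheta x+(1-\vartheta)x'$, with $\vartheta\in[0,1]$. The products of a splitting are placed at $x+y_1$ and $x+y_2$, with $|y_1|,|y_2|\le\eps$. The laws of $\vartheta$ and $(y_1,y_2)$ do not depend on the reactant positions.
\end{assumption}

These are the unmollified placement rules of \cite{HIMS}, with splitting on the scale $\eps$.

\begin{assumption}\label{A:init}
Initially there are at most $\Lambda\gamma$ independent particles, not necessarily identically distributed. The measure $m_0$ has a density $u_0\le\Lambda$.
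\end{assumption}

\subsection{Mean field limit and its Gaussian correction}
For a reaction event, let $[f]$ be the sum of $f$ over the products minus its sum over the reactants. Let $\sA f(z)$ be the sum, over the first order reactions available to $z$, of $K_\ell$ times the mean of $[f]$. Define the symmetric function $\sB f(z,z')$ in the same way from the second order reactions. Define $\sA(f,g)$ and $\sB(f,g)$ by using $[f][g]$ in place of $[f]$. Note that $|\sB f|\le C\|f\|_\infty\,p_{\eps^2}(x-x')$.

The mean-field limit is the mild solution of
\begin{equation}\label{eq:mf}
\frac d{dt}\la f,\bar\mu_t\ra=\la D\Delta f+\sA f,\bar\mu_t\ra+\tfrac12\la\sB f,\bar\mu_t\otimes\bar\mu_t\ra,\qquad\bar\mu_0=u_0 .
\end{equation}
The linearized reaction operator and the noise covariance at a measure $v$ are
\begin{align*}
\mathcal A[v]f&=\sA f+\int\sB f(\cdot,z')\,v(dz'),\\
\Gamma[v](f,g)&=\la2D\nabla f\cdot\nabla g+\sA(f,g),v\ra+\tfrac12\la\sB(f,g),v\otimes v\ra .
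\end{align*}
For bounded Borel $f$ and $t\le T$, consider the backward equation
\begin{equation}\label{eq:back}
\phi_s=P_{t-s}f+\int_s^tP_{r-s}\mathcal A[v_r]\phi_r\,dr,\qquad s\le t .
\end{equation}
We write $\phi$ for its solution when $v=m$, and $\bar\phi$ when $v=\bar\mu$. By Lemma~\ref{L:pde}, $\bar\mu$, $\phi$ and $\bar\phi$ exist and are bounded uniformly in $\eps$.

Let $\bar\Xi$ be the centered Gaussian field with covariance
\begin{equation}\label{eq:cov}
\Cov\big(\bar\Xi_t(f),\bar\Xi_{t'}(f')\big)
=\gamma\Cov\big(\la\bar\phi_0,\mu_0\ra,\la\bar\phi'_0,\mu_0\ra\big)
+\int_0^{t\wedge t'}\Gamma[\bar\mu_s](\bar\phi_s,\bar\phi'_s)\,ds ,
\end{equation}
where $\bar\phi'$ corresponds to $(t',f')$. This is the mild solution of the fluctuation equation of \cite{HIMS},
\[
d\bar\Xi_t(f)=\bar\Xi_t(D\Delta f+\mathcal A[\bar\mu_t]f)\,dt+d\bar M_t(f),\qquad
d\la\bar M(f),\bar M(g)\ra_t=\Gamma[\bar\mu_t](f,g)\,dt,
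\]
with Gaussian initial data. Identity \eqref{eq:nograd} below shows that \eqref{eq:cov} is bounded by $C\|f\|_\infty\|f'\|_\infty$.

\section{Main result: optimal fluctuation bounds}\label{S:main}

Fix $k\ge1$, times $t_1,\dots,t_k\in[0,T]$ and Borel functions $f_l:\mathbb S\to[-1,1]$. Put
\[
W=\big(\sqrt\gamma\,\la f_l,\mu_{t_l}-\bar\mu_{t_l}\ra\big)_{l\le k},\qquad
\bar W=\big(\bar\Xi_{t_l}(f_l)\big)_{l\le k}.
\]

\begin{theorem}\label{T:main}
Under Assumptions~\ref{A:rate}--\ref{A:init}, the following hold for all $\eps\in(0,1]$.
\begin{enumerate}
\item[(a)] For every $\Phi\in C^3(\R^k)$,
\[
|\E\Phi(W)-\E\Phi(\bar W)|\le C\big(\|\Phi\|_{(1)}+\|\Phi\|_{(2)}+\|\Phi\|_{(3)}\big)\frac{G(\eps)}{\sqrt\gamma}.
\]
\item[(b)] If $k=1$ and $v=\Var\bar W>0$, then $d_K(W,\bar W)\le Cv^{-1}G(\eps)/\sqrt\gamma$.
\item[(c)] In every dimension there is a Doi model, and an observable with $v\ge c$, such that
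\[
d_K(W,\bar W)\ge c\min\{1,G(\eps)/\sqrt\gamma\}
\]
for all large integers $\gamma$ and all $\eps\in(0,1]$.
\end{enumerate}
\end{theorem}

The next theorem separates the sources of error. Let $W^*$ be Gaussian with the same mean and covariance as $W$.

\begin{theorem}\label{T:gauss}
Under the same assumptions,
\begin{gather}
|\E\Phi(W)-\E\Phi(W^*)|\le\frac{C\|\Phi\|_{(3)}}{\sqrt\gamma},\qquad
d_W(W,W^*)\le\frac{C}{\sqrt\gamma\,\Var W}\quad(k=1),\label{eq:G1}\\
\sup_{t\le T}\|m_t-\bar\mu_t\|\le C\delta,\qquad
\max_{l,l'}\big|\Cov(W_l,W_{l'})-\Cov(\bar W_l,\bar W_{l'})\big|\le C\delta\log\gamma .\label{eq:G2}
\end{gather}
If $\delta\ge1/\Lambda$, then \eqref{eq:G1} holds for all bounded second order kernels supported in $\{|x-x'|\le\eps\}$, with $C$ independent of their size.
\end{theorem}

The Wasserstein rate is optimal. For an indicator $f_1$, the variable $W$ lies on a lattice of span $\gamma^{-1/2}$. Testing with the distance to this lattice gives $d_W(W,W^*)\ge c\gamma^{-1/2}$ whenever $\Var W\ge c$.

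For fixed kernels no support condition is needed. The following covers all the kernels and placement densities of \cite{HIMS}, as well as the Doi kernel.

\begin{corollary}\label{C:fixed}
Replace Assumptions~\ref{A:rate} and~\ref{A:place} by $0\le K_\ell\le\Lambda$, with arbitrary Borel placement laws. Then Theorem~\ref{T:main}(a),(b) and \eqref{eq:G1}--\eqref{eq:G2} hold with $G=1$. If the reactions and $u_0$ are fixed and the initial covariances converge, then $\sqrt\gamma(\mu-\bar\mu)$ converges in law to the corresponding field $\bar\Xi$ in $D([0,T],H^{-s}_{\rm loc}(\R^d)^J)$ for every $s>d/2$.
\end{corollary}

\section{An example showing sharpness}\label{S:example}

We prove Theorem~\ref{T:main}(c), using \eqref{eq:G1} and the variance bound \eqref{eq:var} proved below. Take the reaction $A+B\to B$, in which the $B$ stays in place. Let $K=\eps^{-d}1_{\{|x-x'|\le\eps\}}$ and $D_A=D_B=1$. Start with $\gamma$ particles of each species at independent standard Gaussian positions. Let $f_1$ be the indicator of species $A$, and $t_1=1$.

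Let $X,X'$ be the free paths of one $A$ and one $B$, and set
\[
L_t=\gamma^{-1}\int_0^tK(X_s,X'_s)\,ds,\qquad a=\E[1-e^{-L_1}\mid X],\qquad b=\E[L_1\mid X].
\]
Then $a\le b\le C/\gamma$. Independence and the Feynman--Kac formula give
\[
\la f_1,m_1-\bar\mu_1\ra=\E\big[(1-a)^\gamma-e^{-\gamma b}\big]\ge c\gamma\,\E[L_1-1+e^{-L_1}]-C/\gamma .
\]
For a pair started within distance $\eps$, we have $\E L_{1/2}\ge c\delta$ and $\E L_{1/2}^2\le C\delta^2$. The Paley--Zygmund inequality gives $\E(1-e^{-L_{1/2}})\ge c(\delta\wedge1)$ for such a pair. By the Markov property,
\[
\E[L_1-1+e^{-L_1}]=\E\int_0^1\big(1-e^{-(L_1-L_t)}\big)\,dL_t\ge c(\delta\wedge1)\,\E L_{1/2}\ge c(\delta\wedge1)/\gamma .
\]
Hence $\E W\ge c\sqrt\gamma(\delta\wedge1)-C\gamma^{-1/2}$. Apply \eqref{eq:G1} to $\Phi=\mathcal N$, which has total variation one:
\[
d_K(W,\bar W)\ge\E\mathcal N(W)-\tfrac12
\ge\mathcal N\Big(\frac{\E W}{\sqrt{1+\Var W}}\Big)-\tfrac12-\frac C{\sqrt\gamma}
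\ge c\min\Big\{1,\frac{G(\eps)}{\sqrt\gamma}\Big\}-\frac C{\sqrt\gamma}.
\]
On species $A$, the function $\bar\phi$ is a survival probability under a bounded killing rate, so $\bar\phi\ge c$ there. The reaction term in \eqref{eq:cov} therefore gives $v\ge c$. Since also $v\le C$ and $W$ lies on a lattice of span $\gamma^{-1/2}$, we have $d_K(W,\bar W)\ge c\gamma^{-1/2}$. The two lower bounds together prove (c).\qed

\section{Proof of the upper bounds}\label{S:proof}

If $\delta>1$, we enlarge $\eps$ in the proof of \eqref{eq:G1} until $\delta=1$. Thus we may suppose that $\delta\le1$, and that either Assumption~\ref{A:rate} holds or $\delta\ge1/\Lambda$.

\subsection{Preliminary calculations}
Take four independent copies of each initial particle $i$, and call them \emph{roots} of index $i$. Each root is a \emph{label}. Every label carries a Brownian motion and a Poisson clock of constant rate, dominating the total first order rate. The rings of this clock are \emph{ticks}, and each tick creates a new label. Every pair of labels carries a Poisson clock dominating the total second order rate. Under Assumption~\ref{A:rate} we give it rate $C\gamma^{-1}\eps^{-d}$. All rings have uniform marks, and all these objects are independent. They generate the filtration $\F_t$.

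A set of roots with distinct indices determines a particle \emph{system}. A living label follows its Brownian motion with the diffusivity of its current species. At a tick, the mark decides whether and how it reacts, and a second product takes the new label. A ring of a pair clock while both labels are alive and within distance $\eps$ is a \emph{contact}, and its mark decides the outcome. Products keep the labels of the reactants, and a reaction preserving the particle number moves no label. These rules do not depend on which copies are used. The particle represented by a label in a given system is a \emph{version} of that label.

An \emph{environment} is a set with exactly one root of each index. Let $\omega,\omega',\omega''$ consist of the first, second and third copies. Obtain $\omega^{\{i\}}$ from $\omega$ by taking root $i$ from $\omega'$. Obtain $\omega^{[i]}$ and $\tilde\omega^{[i]}$ by taking the first $i$ roots from $\omega'$ and $\omega''$, respectively. For a functional $U$ of a system, put
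\[
\sd_iU=U(\omega)-U(\omega^{\{i\}}),\quad
\sd'_iU=U(\omega^{[i-1]})-U(\omega^{[i]}),\quad
\sd''_iU=U(\tilde\omega^{[i-1]})-U(\tilde\omega^{[i]}).
\]
Let $\sD_iU$ be $U$ minus its value after deleting the roots of index $i$. Each of the three expressions above is the difference of the values of $\sD_iU$ in two environments.

\begin{lemma}
For square integrable functionals $U,V$ of $\omega$ and $Y$ of $(\omega,\omega')$,
\begin{gather}
\Cov(U,V)=\tfrac12\sum_i\E[\sd_iU\,\sd'_iV],\label{eq:C1}\\
\Cov(Y,V)=\sum_e\E[\sD_eY\,\sd''_eV],\qquad
\Var Y\le2\sum_e\E(\sD_eY)^2 .\label{eq:C2}
\end{gather}
\end{lemma}

\begin{proof}
Telescoping gives $\Cov(U,V)=\sum_i\E[U\,\sd_i'V]$. Exchanging the first two copies of index $i$, with their descendants and clocks, preserves the joint law and reverses the sign of $\sd'_iV$. This proves \eqref{eq:C1}.

Similarly, $\Cov(Y,V)=\sum_e\E[Y\,\sd''_eV]$. Exchanging the first and third copies of index $e$ shows that $\E[(Y-\sD_eY)\,\sd''_eV]=0$. For the variance bound, apply \eqref{eq:C1} to pairs of copies and use Cauchy--Schwarz.
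\end{proof}

\subsection{Preliminary density bounds}
Let $\sigma\in(0,1/2]$, $\alpha=d-2+2\sigma$ and $\psi$ be as in Lemma~\ref{L:barrier}. Call a configuration $\nu$ \emph{regular} if
\[
\nu(B(x,r))\le M\big(1+\gamma(r\wedge1)^{d-2+\sigma}\big)\qquad\text{for all }x\in\R^d,\ r\ge\eps .
\]

\begin{lemma}\label{L:regular}
For every $A$ there is $M$ such that each system is regular throughout $[0,T]$ with probability $1-O(\gamma^{-A})$.
\end{lemma}

\begin{proof}
The number of labels created by time $T$ is a sum of $O(\gamma)$ independent geometric variables. It is at most $C\gamma$ except with exponentially small probability. This settles $r\ge1$, and all $r$ when $d=1$.

Let $d\ge2$. Fix $r=2^q\eps\le1$ with $q\ge0$ an integer, $t_0\in r^2\mathbb N$ with $t_0\le T+1$, and $x_0\in(r/d)\mathbb Z^d$. For $t\le t_0$ set
\[
\varphi_t(x)=r^\alpha\psi(t_0+r^2-t,x-x_0),\qquad
\lambda_t=r^{-\sigma}\exp\Big(-C_1\int_0^t\big(1+(t_0-s)^{-\sigma}\big)ds\Big).
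\]
Let $Y_t=\prod(1+\lambda_t\varphi_t(X))$, the product being over all particles. By Lemma~\ref{L:barrier}, diffusion and the time dependence of $\varphi$ together give a nonpositive drift. Only splittings can increase $Y$. Since $\sup\varphi_t\le Cr^{2\sigma}(t_0-t)^{-\sigma}$, a splitting increases the factor of $X$ by at most
\[
C\lambda_t\varphi_t(X)\big(1+(t_0-t)^{-\sigma}\big).
\]
For large $C_1$ the decay of $\lambda_t$ compensates for this. Hence $Y-1$ is a nonnegative supermartingale.

Put $y=r^{-\sigma}\gamma\la\varphi_0,u_0\ra$. Independence gives $\E Y_0-1\le ye^y$. Moreover $y\le C\gamma r^{d-2+\sigma}$ and $\sum_{x_0}y\le C\gamma r^{-d-1}$. If $B(x_0,r)$ contains at least $n=M'(1+\gamma r^{d-2+\sigma})$ particles at some time in $[t_0-r^2,t_0]$, then $Y\ge(1+cr^{-\sigma})^n$ at that time. For large $M'$, the maximal inequality bounds the probability that this happens for some $(t_0,x_0)$ by
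\[
C\gamma r^{-d-3}(1+cr^{-\sigma})^{-n/2}.
\]
For $r\le\gamma^{-1/d}$ this is at most $C\gamma r^{M'\sigma/2-d-3}$. For larger $r$ we have $n\ge\gamma^{1/d}$. The sum over $r$ is therefore $O(\gamma^{-A})$ if $M'$ is large. Every ball of radius at most $2r$ is covered by boundedly many of the balls $B(x_0,r)$, which completes the proof.
\end{proof}

In a regular configuration, discard the $M$ particles nearest to a point $x$. Summing over dyadic annuli shows that the remaining particles satisfy
\begin{equation}\label{eq:morrey}
\gamma^{-1}\sum p_{u^2}(x-X)\le Cu^{\sigma-2},\qquad\eps\le u\le2 .
\end{equation}

We fix a large $A$ and call events of probability $O(\gamma^{-A})$ \emph{negligible}. The differences of observables estimated below have $L^2$ norms bounded by a fixed power of $\gamma$, by the moments of the number of labels and Lemma~\ref{L:crude}. Negligible events thus contribute $O(\gamma^{-10})$ to each expectation, and we omit them. We also take $\gamma$ large, since for bounded $\gamma$ every event is negligible.

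\subsection{Growth and meeting of perturbations}
Let $\theta_1<1/\Lambda$ be a small constant, chosen below. Set $r_0=0$ if $\delta\le\theta_1$. Otherwise define $r_0>\eps$ by $G(r_0)=\theta_1\gamma$.

Fix an environment and indices $i\ne e$. Consider the four systems obtained by deleting a subset of $\{i,e\}$. We construct a tree of \emph{groups} of their particles. A group dies when one of its members ticks or has a contact with a nonmember of the same system. Such an event involves two labels, the second being the new label or the contact partner.
\begin{itemize}
\item If $r_0=0$, a group consists of the living versions of one label. Its children are the groups of the two labels involved in its death.
\item If $r_0>0$, join particles of the four systems that are at distance less than $r_0$. At birth a group is a connected component. Its children are the components, just after its death, that contain either a surviving member, or a version of one of the two labels within $2\eps$ of the former position of a member.
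\end{itemize}
The tree of $i$ starts at time $0$ with the group containing root $i$. Different groups may overlap. Let $I^i_t$ be the set of labels that have belonged to one of its groups, or been involved in the death of one, by time $t$. Define the tree of $e$ and $I_t^e$ likewise. The trees \emph{meet} when $I^i_t\cap I^e_t$ becomes nonempty.

While the systems are regular, groups have at most $8M$ members. Indeed, a connected set of $8M+1$ points would lie in a ball of radius $8Mr_0$, and $\gamma(8Mr_0)^{d-2+\sigma}\le1$ for large $\gamma$. So the initial group, and the children of any group taken together, have at most $K_0=K_0(M)$ members.

An \emph{address} $w\in\{1,\dots,K_0\}^{n+1}$ selects particles in an adapted way. Its first entry selects a member of the initial group. When the current group dies, the next entry selects a member of one of its children, which becomes the current group.

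\begin{lemma}\label{L:comb}
\begin{enumerate}
\item[(i)] A label outside $I^i_t\cup I^e_t$ has the same state in all four systems. Every living version of a label in this union belongs to a living group.
\item[(ii)] Before the trees meet, $\sD_i\sD_e$ annihilates every function of the state of a single label.
\item[(iii)] Suppose the systems are regular and the trees have not met. Every living version of a label in $I^i_t$ is selected by an address whose path has jumps of total length at most $C(\eps+r_0)$ in each generation.
\end{enumerate}
\end{lemma}

\begin{proof}
Use induction over events. An event between labels outside the union has the same outcome in every system. Any other event that involves a label outside the union kills a group. All versions of an existing label that enters the union were at the same position just before, and move by at most $\eps$. They therefore all belong to children. The versions of a newborn label belong to children of the groups containing its parent. This proves (i).

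Before the meeting, labels in $I^i$ interact only with each other and with labels whose states agree in all four systems. Their states thus do not depend on the presence of $e$. The symmetric statement gives (ii).

For (iii), a particle whose label enters $I^i$ lies within $C(\eps+r_0)$ of a member of the dying group. When $r_0>0$, this is true of every member of every child. Surviving members can be followed into the children. During the life of a group a member is displaced only by internal mergers, of which there are at most $8M$.
\end{proof}

Now consider a bounded number of such trees, possibly in different environments. Let $\zeta$ be the first time that one of their systems is not regular. Let $N_t$ be one plus the number of groups born by time $t$ and strictly before $\zeta$, and put $N=N_T$.

\begin{proposition}\label{P:tree}
Given $p\ge1$, one can choose $\theta_1$ so that the following hold for large $\gamma$. For every stopping time $\tau\le T$,
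\begin{equation}\label{eq:growth}
\E[N^p\mid\F_\tau]\le CN_\tau^p .
\end{equation}
In any one of the environments, with initial positions $x_i,x_e$,
\begin{equation}\label{eq:meet}
\E\big[N^p;\ \text{the trees of $i$ and $e$ meet by time }T,\ \zeta>T\mid\F_0\big]\le C\gamma^{-1}G(|x_i-x_e|\wedge1).
\end{equation}
\end{proposition}

\begin{proof}
Put $R=2K_0^{p+3}$. We will choose small constants $\theta$, $h$ and $\theta_1$, in this order. In this proof $c,C$ do not depend on these choices, while $C_*$ may.

\emph{Step 1: a potential.} Let $\kappa=\sigma/(4d+4)$. For $\eps\le u\le1$ define
\[
\chi(u)=2+u^\kappa-(G(u)/\gamma)^\kappa,\qquad
\eta(u)=u^\kappa+(G(u)/\gamma)^\kappa,\qquad
\beta(u)=u^{1-d}/G(u).
\]
Extend $\chi$ by a constant for $u>1$. Then $1\le\chi\le3$ and $\chi$ is nondecreasing. For $d\ge2$, we have $\chi'\ge c\beta\eta$ on $(\eps,1)$. For $\rho\ge\eps$ and $h\le1$, put
\[
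g_{\rho,h}=\gamma^{-1}\int_{\rho^2}^{\rho^2+h}\chi(\sqrt s)\,p_s\,ds .
\]
Integration by parts gives
\begin{equation}\label{eq:lap}
-\gamma\Delta g_{\rho,h}\ge p_{\rho^2}+\int_\rho^{\sqrt{\rho^2+h}}\chi'(u)\,p_{u^2}\,du-3p_{\rho^2+h}.
\end{equation}

\emph{Step 2: one line of descent.} Fix an address of length $n+1$, and let $k_t$ be the generation of its current group. Sum over members $X$ of that group and nonmembers $X'$ of the same system to define
\[
Q=\sum g_{\eps,h}(X-X'),\qquad\Pi(u)=\gamma^{-1}\sum p_{u^2}(X-X').
\]
Before $\zeta$, \eqref{eq:green} and \eqref{eq:morrey} give
\begin{equation}\label{eq:Pi}
\Pi(u)\le C(u^{\sigma-2}+\gamma^{-1}u^{-d})\quad(\eps\le u\le2),\qquad Q\le C .
\end{equation}
At birth all nonmembers are at distance at least $r_0$. Then $Q\le C(h^{\sigma/2}+\theta_1)$, which we make at most $\theta$.

Set $S_t=R^{k_t}(\theta+Q_t)$. Freeze it at $\theta R^n$ when generation $n$ is born. Set it to zero if, earlier, $\zeta$ occurs or the next entry of the address selects nothing. We estimate its drift, including the compensator of its jumps.

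The difference of two particles with distinct labels has generator $(D_j+D_{j'})\Delta$. By \eqref{eq:lap}, the contribution of diffusion to the drift of $Q$ is at most
\[
C_*-c\,\Pi(\eps)-c\int_\eps^{\sqrt h}\chi'\Pi\,du ,
\]
where an integral over an empty range is zero. Reactions among members, and second order reactions among nonmembers, do not increase $Q$, by \eqref{eq:subadd}. Ticks contribute at most $C_*S$ to the drift of $S$. For ticks of nonmembers we use here \eqref{eq:Pi} and the bound $p_s(y+y')\le Cp_{2s}(y)$ for $|y'|\le\eps\le\sqrt s$.

At a contact with a nonmember, $S$ jumps to at most $2\theta R^{k+1}$. Under Assumption~\ref{A:rate} these contacts have rate at most $C\Pi(\eps)$, so for small $\theta$ the term $-c\Pi(\eps)$ compensates for them. If instead $\delta\ge1/\Lambda$, then $Q\ge c\delta\ge2\theta R$ just before such a contact, for small $\theta$ and large $\gamma$. The jump is then downward, whatever its rate. In both cases
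\begin{equation}\label{eq:driftS}
\operatorname{drift}(S)\le C_*S-cR^{k}\int_\eps^{\sqrt h}\chi'\Pi\,du .
\end{equation}
Thus $e^{-C_*t}S_t$ is a supermartingale. The address reaches generation $n$ by time $T$ and before $\zeta$ with probability at most $C_*R^{-n}$. There are $K_0^{n+1}$ addresses, and a tree of height $n$ has at most $K_0^{n+1}$ groups. Its size therefore has a bounded $p$th moment. Since $Q\le C$, the same argument applies to the subtree of each group alive at $\tau$. Minkowski's inequality gives \eqref{eq:growth}.

\emph{Step 3: the distance between two lines.} Fix addresses $w,w'$ of length $n+1$ in the trees of $i$ and $e$. Let $Y$ be $x_i-x_e$ plus the continuous part of the difference of their paths. Put $\rho=C(n+1)(\eps+r_0)$.

If $r_0>0$, let $\tau_{w,w'}$ be the first time that $|Y|\le\rho$. If $r_0=0$, let it be the first ring of the clock of the two selected labels while $|Y|\le\rho$. Abandon the pair, setting $\tau_{w,w'}=\infty$, if earlier a selected particle ceases to exist or the two labels coincide.

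A meeting after time zero requires a contact between members of the two trees or, when $r_0>0$, two such members within distance $Cr_0$. A meeting at time zero requires $|x_i-x_e|\le Cr_0$. By Lemma~\ref{L:comb}(iii), a meeting of trees of height at most $n$ therefore implies $\tau_{w,w'}\le T$ for some $w,w'$.

Set $\xi=\gamma^{-1}+g_{\rho,1}(Y)$ and $r=(|Y|+\rho)\wedge1$. Then
\[
\xi\asymp G(r)/\gamma,\qquad G(r)/\gamma\le\theta_1,\qquad|\nabla\xi|\le C\beta(r)\,\xi .
\]
Suppose first that $d\ge2$. In \eqref{eq:lap} retain only $u\in[r,2r]$ when $r\le1/2$. Before $\tau_{w,w'}$ or abandonment, this gives
\begin{equation}\label{eq:driftxi}
\operatorname{drift}(\xi)\le C\xi-c\gamma^{-1}p_{\rho^2}(Y)-c\,\xi\,\beta(r)^2\eta(r).
\end{equation}

\emph{Step 4: the covariation.} Let $S$ belong to a third address of length $n+1$, in any of the trees. It may involve the same Brownian motions as $\xi$. From $|\nabla p_s|\le Cs^{-1/2}p_{2s}$ we get
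\begin{equation}\label{eq:cross}
\Big|\frac{d\la\xi,S\ra}{dt}\Big|\le CR^k\,\xi\,\beta(r)\int_\eps^2\Pi(u)\,du .
\end{equation}
For $\eps\le u\le r$ we have $\beta(u)\ge c(r/u)^{3/4}\beta(r)$ and $\eta(u)\ge(u/r)^{1/4}\eta(r)$. Hence
\[
\chi'(u)\ge c\,\beta(r)\eta(r)(r/u)^{1/2}.
\]
Put $u_*=c_hr\eta(r)^2$, with $c_h$ small depending on $h$ but not on $\theta_1$, so that $u_*\le r\wedge\sqrt h$. The part $u\le u_*$ of \eqref{eq:cross} is absorbed by $\xi$ times the negative term in \eqref{eq:driftS}. For the rest, \eqref{eq:Pi} and the choice of $\kappa$ give
\begin{align*}
\int_{u_*\vee\eps}^2\Pi\,du&\le C_h\,\eta(r)^{-2d}\big(r^{\sigma-1}+\gamma^{-1}r^{1-d}\big)\\
&\le C_h\,\eta(r)^{-2d}\beta(r)\big(r^{\sigma/2}+G(r)/\gamma\big)\le C_h\,\beta(r)\eta(r)^2 .
\end{align*}
This leaves $C_hR^k\xi\beta^2\eta^2$, to be compared with the term $-c\theta R^k\xi\beta^2\eta$ supplied by \eqref{eq:driftxi}. Now $\eta(r)\le r^\kappa+\theta_1^\kappa$. Choose $\theta_1$ and $r_1$ so small that the negative term dominates for $r\le r_1$. For $r>r_1$ the remainder is at most $C_*\xi S$. We conclude that
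\begin{equation}\label{eq:product}
\operatorname{drift}(\xi S)\le C_*\xi S-c\theta R^k\gamma^{-1}p_{\rho^2}(Y).
\end{equation}
If $d=1$, then $\beta=1$ and $\chi'=\kappa u^{\kappa-1}$. Taking $u_*$ to be a small constant gives \eqref{eq:product} without the last term of \eqref{eq:driftxi}.

\emph{Step 5: conclusion.} Let $Z=\xi$ before $\tau_{w,w'}$, and $Z=z_n:=c_*(n+1)^{-d}$ from then on. Set $Z=0$ upon abandonment. We claim that $e^{-C_*t}Z_tS_t$ is a supermartingale if $c_*$ is small.

If $r_0>0$, then at $\tau_{w,w'}$ we have $\xi\ge c(r_0/\rho)^dG(r_0)/\gamma\ge z_n$, so $Z$ jumps downward. If $r_0=0$, the intensity of $\tau_{w,w'}$ is at most $C(n+1)^d\gamma^{-1}p_{\rho^2}(Y)$. The product jumps to at most $Cz_nR^{k+1}$, and the negative term in \eqref{eq:product} compensates for this. The claim follows.

Consequently, the conditional probability that $\tau_{w,w'}\le T<\zeta$ and that the third address reaches generation $n$ by time $T$ is at most $C_*(n+1)^dR^{-n}\xi_0$. By \eqref{eq:green}, $\xi_0\le C\gamma^{-1}G(|x_i-x_e|\wedge1)$. Decompose according to the greatest height $n$ among all the trees, and sum over the three addresses. Since
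\[
\sum_nK_0^{(p+3)(n+1)}(n+1)^dR^{-n}<\infty,
\]
we obtain \eqref{eq:meet}.
\end{proof}

Fix $p$ large enough for all the moments used below. Write $i\sim e$ if $i=e$, or if their trees meet by time $T$ in one of $\omega,\omega^{\{i\}},\omega^{[i-1]},\omega^{[i]}$. Since $u_0$ is bounded and integrable and $G(|\cdot|)$ is locally integrable, \eqref{eq:meet} gives
\begin{equation}\label{eq:pairs}
\sum_{i,e}\E[N^p;\,i\sim e]\le C\gamma .
\end{equation}
Here and below, $N$ counts the trees of the indices in the summand, in all environments occurring in that summand. By Lemma~\ref{L:comb}, $|\sD_iW_l|\le CN/\sqrt\gamma$ for all $l$. Thus \eqref{eq:C2} gives
\begin{equation}\label{eq:var}
\Var W_l\le C .
\end{equation}

\subsection{Gaussian approximation: proof of \eqref{eq:G1}}
By translation we may assume $\E W=0$. Let $\Sigma$ be the covariance matrix of $W$, and put
\[
T_i^{ll'}=\tfrac12\,\sd'_iW_l\;\sd_iW_{l'} .
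\]
By \eqref{eq:C1}, $\sum_i\E T_i=\Sigma$. The same identity and Taylor's formula give
\[
\E[W\cdot\nabla\Phi(W)]=\sum_i\sum_{l,l'}\E\big[T_i^{ll'}\partial_l\partial_{l'}\Phi(W)\big]+O\big(\|\Phi\|_{(3)}\gamma^{-1/2}\big).
\]
By Lemma~\ref{L:comb}, $|\sD_eT_i^{ll'}|\le C\gamma^{-1}N^21_{\{i\sim e\}}$. Therefore \eqref{eq:C2} and \eqref{eq:pairs} yield
\[
\sum_i\sum_{l,l'}\big|\Cov\big(T_i^{ll'},\partial_l\partial_{l'}\Phi(W)\big)\big|
\le C\|\Phi\|_{(3)}\gamma^{-3/2}\sum_{i,e}\E[N^3;\,i\sim e]\le C\|\Phi\|_{(3)}\gamma^{-1/2}.
\]
We have shown that
\begin{equation}\label{eq:stein}
\big|\E[W\cdot\nabla\Phi(W)-\Sigma:\nabla^2\Phi(W)]\big|\le C\|\Phi\|_{(3)}\gamma^{-1/2}.
\end{equation}

Let $\Phi_t(x)=\E\Phi(tx+\sqrt{1-t^2}\,W^*)$. Gaussian integration by parts gives
\[
\frac d{dt}\E\Phi_t(W)=t^{-1}\E[W\cdot\nabla\Phi_t(W)-\Sigma:\nabla^2\Phi_t(W)].
\]
Since $\|\Phi_t\|_{(3)}\le t^3\|\Phi\|_{(3)}$, integrating over $[0,1]$ proves the first bound in \eqref{eq:G1}.

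For $k=1$ and a $1$-Lipschitz function $h$, Stein's equation $\Sigma g'-xg=h-\E h(W^*)$ has a solution with $\|g''\|_\infty\le2/\Sigma$ \cite[Lemma 2.4]{CGS}. Taking $\Phi'=g$ in \eqref{eq:stein}, after mollification, proves the second bound.

\subsection{Recollisions and the Kolmogorov distance}
In this subsection and the next we assume $\delta\le\theta_1$, so that $r_0=0$. The definition of a tree then makes sense for any bounded family of systems. Step 2 above applies to these trees unchanged, so they may be counted in $N$ in both parts of Proposition~\ref{P:tree}.

In each summand below, we add the trees of all copies of the indices concerned, built from all the systems that occur in it. Call their labels \emph{tagged}. They contain the label sets of the earlier trees, and every living version of a tagged label is a member of a living group.

Number the members of these groups in order of appearance, and let $X_l$ be the path of the $l$th during the life of its group. For distinct labels put
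\[
L_{ll'}(t)=\gamma^{-1}\int_0^{t\wedge\zeta}p_{\eps^2}(X_l-X_{l'})\,ds,
\]
integrating only while both paths are defined. Within an environment, name labels by their index and genealogy. Let $\nu_s^a$ be the Dirac mass at the state of $a$, or zero if $a$ is not alive, and let $m_s^a=\E\nu_s^a$. Define $L_{ll}$ with the integrand $(p_{\eps^2}*m_s^a)(X_l)$, where $a$ is the name of member $l$. Let $L_t$ be the sum of all these terms, and put $L=L_T$.

During the life of its group, each member is a free Brownian particle. By \eqref{eq:green}, the expected remaining value of each $L_{ll'}$, from any stopping time, is at most $C\delta$. Khasminskii's lemma gives
\[
\E\big[\exp\big(c\,(L_{ll'}(T)-L_{ll'}(\tau))/\delta\big)\mid\F_\tau\big]\le2 .
\]
Only $l,l'\le CN$ contribute. Summing with H\"older's inequality and \eqref{eq:growth}, we obtain
\begin{equation}\label{eq:L}
\E[(L-L_\tau)^2\mid\F_\tau]^{1/2}\le C\delta N_\tau^2,\qquad
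L\le C\delta N^2\log\gamma\ \text{ outside a negligible event}.
\end{equation}

A \emph{recollision} is a contact between two labels that are already tagged. Its intensity is at most $C\,dL_t$, and it at most triples $N_t$. If $\tau'$ is the first recollision after $\tau$, then \eqref{eq:growth} and \eqref{eq:L} give
\[
\E[N_{\tau'}^q;\,\tau'\le T,\ \tau'<\zeta\mid\F_\tau]\le C\,\E[N^q(L-L_\tau)\mid\F_\tau]\le C\delta N_\tau^{q+2}.
\]
Join two indices when their tagged sets intersect. The number of components of this graph decreases only at a recollision, and then by at most one. Iterating the last inequality, we find
\begin{equation}\label{eq:triple}
\E[N^4;\,i\sim e,\ i'\sim e]\le C\delta^{\,|\{i,i',e\}|-1}.
\end{equation}

\begin{lemma}\label{L:kolm}
If $k=1$, then $d_K(W,W^*)\le CG(\eps)/(\sqrt\gamma\,\Var W)$.
\end{lemma}

\begin{proof}
Let $U=(W-\E W)/\sqrt{\Var W}$, $a_i=\sd_iU$ and $b_i=\sd'_iU$. Put
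\[
Y=\tfrac12\sum_ia_ib_i,\qquad Y'=\sum_ia_i|b_i| .
\]
Then $\E Y=1$. Exchanging the first two copies of $i$ reverses the signs of $a_i$ and $b_i$, so $\E Y'=0$.

Let $g$ be the bounded solution of $g'(u)-ug(u)=1_{\{u\le x\}}-\mathcal N(x)$. Then $|g'|\le1$, and $ug(u)$ is increasing and bounded by one in absolute value \cite[Lemma 2.3]{CGS}. By \eqref{eq:C1},
\[
\E[Ug(U)]=\E[g'(U)Y]+\tfrac12\sum_i\E\Big[b_i\int_{-a_i}^0\big(g'(U+u)-g'(U)\big)du\Big].
\]
We argue as in \cite{SZ}. For increasing $h$,
\[
\Big|\int_{-a}^0\big(h(U+u)-h(U)\big)du\Big|\le a\big(h(U)-h(U-a)\big).
\]
The exchange of copies also gives
\[
\tfrac12\sum_i\E\big[|b_i|a_i\big(h(U)-h(U-a_i)\big)\big]=\E[h(U)Y'].
\]
Apply these with $h(u)=ug(u)$ and $h(u)=1_{\{u>x\}}$. It follows that $d_K(W,W^*)\le\E|Y-1|+2\,\E|Y'|$. Finally, \eqref{eq:C2} and \eqref{eq:triple} give
\[
\Var Y+\Var Y'\le\frac{C}{(\gamma\Var W)^2}\sum_{e,i,i'}\E[N^4;\,i\sim e,\ i'\sim e]\le\frac{C(1+\gamma\delta)^2}{\gamma(\Var W)^2}.
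\]
Since $\gamma\delta=G(\eps)\ge1$, this proves the lemma.
\end{proof}

\subsection{Identification of the mean and covariance}
Let $\mu_s^{(2)}=\gamma^{-2}\sum_{a\ne b}\nu_s^a\otimes\nu_s^b$.

\begin{lemma}\label{L:dec}
Let $H_s(z,z')$ be deterministic, Borel and symmetric, with $|H_s|\le p_{\eps^2}(x-x')$. Then
\begin{equation}\label{eq:dec2}
\Big|\int_0^T\la H_s,\E\mu_s^{(2)}-m_s\otimes m_s\ra\,ds\Big|\le C\delta .
\end{equation}
Let $F_s=\la f_s,\nu_{s\wedge t'}\ra$, with deterministic Borel $|f_s|\le1$. Then
\begin{equation}\label{eq:dec3}
\Big|\int_0^T\Cov\big(F_s,\la H_s,\mu_s^{(2)}-2\mu_s\otimes m_s\ra\big)\,ds\Big|\le C\delta\log\gamma .
\end{equation}
\end{lemma}

\begin{proof}
We suppress $s$. Identities \eqref{eq:C1} and \eqref{eq:C2} extend to tensor products of random measures, by testing on product sets. Thus $\gamma^2$ times the integrand of \eqref{eq:dec2} equals
\[
\tfrac12\sum_i\sum_{a\ne b}\E\la H,\sd_i\nu^a\otimes\sd'_i\nu^b\ra-\sum_a\E\la H,\nu^a\otimes m^a\ra .
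\]
The measures in the first sum are carried by members of living groups. In the second sum, each $a$ is tagged in the tree of its own root. The time integral is therefore at most $C\gamma\sum_i\E L\le C\gamma^2\delta$ in absolute value.

For \eqref{eq:dec3}, write, up to a deterministic term,
\[
\gamma^2\la H,\mu^{(2)}-2\mu\otimes m\ra=\sum_{a\ne b}\la H,(\nu^a-m^a)\otimes(\nu^b-m^b)\ra-2\sum_a\la H,\nu^a\otimes m^a\ra .
\]
By \eqref{eq:C1}, the integrated covariance of $F$ with the second sum is at most $C\gamma\sum_i\E[NL]\le C\gamma^2\delta$ in absolute value.

For centered $U$ and $V$, \eqref{eq:C1} and an exchange of the copies of $i$ give
\[
\Cov(F,UV)=\tfrac12\sum_i\big\{\Cov(\sd'_iF\,\sd_iU,\,V)+\Cov(\sd'_iF\,\sd_iV,\,U)\big\}.
\]
By this identity, the symmetry of $H$ and \eqref{eq:C2}, the covariance of $F$ with the first sum equals
\[
\sum_{i,e}\sum_{a\ne b}\E\big\la H,\ \sD_e(\sd'_iF\,\sd_i\nu^a)\otimes\sd''_e\nu^b\big\ra .
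\]
The expression inside vanishes unless $i\sim e$, by Lemma~\ref{L:comb}(ii). Its measures are again carried by members of living groups. By \eqref{eq:L} and \eqref{eq:pairs}, the time integral is bounded by
\[
C\gamma\sum_{i,e}\E[NL;\,i\sim e]\le C\gamma^2\delta\log\gamma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:G2}]
For $\delta>\theta_1$ both bounds follow from the boundedness of the masses and covariances. So let $\delta\le\theta_1$.

\emph{The mean.} The measure $m$ satisfies \eqref{eq:mf} with an additional source $\mathcal E$, given by
\[
\la f,\mathcal E_s\ra=\tfrac12\la\sB f,\E\mu_s^{(2)}-m_s\otimes m_s\ra .
\]
By \eqref{eq:dec2}, $\int_0^T\|\mathcal E_s\|\,ds\le C\delta$. Put $V_s=1+p_{\eps^2}*(m_s+\bar\mu_s)$. Then $m_t-\bar\mu_t=\int_0^tP_{t-s}\mathcal S_s\,ds$, where
\[
\|\mathcal S_t\|\le\|\mathcal E_t\|+C\la V_t,|m_t-\bar\mu_t|\ra .
\]
By Lemma~\ref{L:pde},
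\[
\la V_t,|m_t-\bar\mu_t|\ra\le C\int_0^t(t-s)^{\sigma-1}\|\mathcal S_s\|\,ds .
\]
Integrate against $e^{-\lambda t}$, with $\lambda$ large enough to absorb the convolution. This gives
\begin{equation}\label{eq:mean}
\sup_{t\le T}\|m_t-\bar\mu_t\|+\int_0^T\la V_t,|m_t-\bar\mu_t|\ra\,dt\le C\delta .
\end{equation}

\emph{The covariance.} Let $t'\le t$ and $|f|,|f'|\le1$. Let $\phi,\phi'$ solve \eqref{eq:back} with $v=m$. Put $U_s=\sqrt\gamma\la\phi_s,\mu_s-m_s\ra$. Define $U'$ likewise, keeping it constant after $t'$. It\^o's formula gives
\[
dU_s=dM_s+\tfrac{\sqrt\gamma}2(\mathcal R_s-\E\mathcal R_s)\,ds,\qquad
\mathcal R_s=\la\sB\phi_s,\mu_s^{(2)}-2\mu_s\otimes m_s\ra,
\]
where $M$ is a martingale. The bracket of $M$ and $M'$ has density $\Gamma[\mu_s](\phi_s,\phi'_s)$, with $\mu_s^{(2)}$ in place of $\mu_s\otimes\mu_s$. The product rule and Lemma~\ref{L:dec} yield
\begin{equation}\label{eq:covm}
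\E[U_tU'_t]=\E[U_0U'_0]+\int_0^{t'}\Gamma[m_s](\phi_s,\phi'_s)\,ds+O(\delta\log\gamma).
\end{equation}
To remove the gradients, test the forward equation against $\phi\phi'$:
\begin{multline}\label{eq:nograd}
\int_0^{t'}\la2D\nabla\phi\cdot\nabla\phi',v\ra\,ds=\la\phi\phi',v\ra\Big|_0^{t'}\\
+\int_0^{t'}\Big(\la\phi\,\mathcal A[v]\phi'+\phi'\mathcal A[v]\phi-\sA(\phi\phi'),v\ra-\tfrac12\la\sB(\phi\phi'),v\otimes v\ra\Big)ds .
\end{multline}
This is exact for $(\bar\mu,\bar\phi,\bar\phi')$. For $(m,\phi,\phi')$ it holds with error $O(\delta)$, because of $\mathcal E$. After this substitution, \eqref{eq:mean} lets us replace $m$ by $\bar\mu$ in \eqref{eq:covm} at a cost $O(\delta)$.

Next, $\phi-\bar\phi$ solves the backward equation with operator $\mathcal A[\bar\mu]$, terminal value zero, and source
\[
\int\sB\phi_s(\cdot,z')\,(m_s-\bar\mu_s)(dz').
\]
The source has $L^1$ norm $O(\delta)$. Since $\bar\mu$ has bounded density, $\mathcal A[\bar\mu]$ is bounded on $L^1$, uniformly in $\eps$. Hence $\sup_s\|\phi_s-\bar\phi_s\|_{L^1}\le C\delta$, and likewise for $\phi'$.

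In all the remaining integrals, the positions of reactants and products have bounded densities. Replacing $\phi,\phi'$ by $\bar\phi,\bar\phi'$ therefore costs $O(\delta)$. By independence and $u_0\le\Lambda$, the same is true in $\E[U_0U'_0]$. Using \eqref{eq:nograd} once more, we arrive at \eqref{eq:cov}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}(a),(b)}
Gaussian interpolation and \eqref{eq:G2} give
\[
|\E\Phi(W^*)-\E\Phi(\bar W)|\le C\|\Phi\|_{(1)}\sqrt\gamma\,\delta+C\|\Phi\|_{(2)}\delta\log\gamma .
\]
Since $\sqrt\gamma\,\delta=G(\eps)/\sqrt\gamma$, this and \eqref{eq:G1} prove (a).

For (b), recall that $v\le C$. We may assume $\sqrt\gamma\,\delta\le cv$, since otherwise the bound is trivial. Then $\delta\le\theta_1$ and $\Var W\ge v/2$. Combine Lemma~\ref{L:kolm} and \eqref{eq:G2} with
\[
d_K(W^*,\bar W)\le C|\E W|/\sqrt v+C|\Var W-v|/v .
\]
This proves (b).\qed

\subsection{Fixed kernels and tightness: proof of Corollary~\ref{C:fixed}}
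Give the pair clocks rate $C/\gamma$, and count every ring between living labels as a contact. Call a configuration regular if it has at most $M\gamma$ particles. Set $r_0=0$ and $\delta=1/\gamma$, and replace $p_{\eps^2}$ by $1$ in $L$, $H$ and $V$.

Groups now die at a bounded rate, so $e^{-Ct}R^{k_t}$ is a supermartingale and \eqref{eq:growth} follows. We have $L-L_\tau\le CN^2/\gamma$, which gives \eqref{eq:L} and the recollision bounds. A meeting requires a recollision, so \eqref{eq:pairs} holds too. The function $V$ is bounded. Thus \eqref{eq:mf} and \eqref{eq:back} are well posed in the total variation and supremum norms, and Gronwall's lemma gives \eqref{eq:mean} and $\|\phi-\bar\phi\|_\infty\le C\delta$. The last estimate replaces the $L^1$ comparison. The other steps are unchanged, so the error bounds hold and the finite-dimensional distributions converge.

Since $\sqrt\gamma\sup_t\|m_t-\bar\mu_t\|\to0$, it remains to prove tightness of $\sqrt\gamma(\mu-m)$. Its Fourier transform on species $j$, at frequency $q$, satisfies
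\[
dU=-D_j|q|^2U\,dt+b_t\,dt+dM^c+dM^d .
\]
By \eqref{eq:C2} and \eqref{eq:growth}, $\E|U_0|^2+\E|b_t|^2\le C$. The jump martingale $M^d$ has bracket density bounded in every $L^p$, uniformly in time. The same holds for the continuous martingale $M^c$ divided by $1+|q|$.

Use the mild form of the equation, and apply the Burkholder--Davis--Gundy inequality to $M^c$ on intervals of length $(1+|q|^2)^{-1}$. This gives
\[
\E\sup_{t\le T}|U_t|^2\le C_a(1+|q|)^a\qquad\text{for every }a>0 .
\]
The equation also gives $\E|U_{(\tau+h)\wedge T}-U_\tau|^2\le C(1+|q|)^5h$ for stopping times $\tau\le T$. Integrate against $(1+|q|^2)^{-s}dq$. For every $s>d/2$, we obtain a uniform second moment bound on the supremum of the $H^{-s}$ norm and, by dominated convergence, Aldous's condition. The embedding $H^{-s'}\subset H^{-s}_{\rm loc}$ is compact for $s'<s$, so tightness follows.\qed

\appendix
\section{Auxiliary lemmas}

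For $|x-x'|\le\eps\le\sqrt s$ and $\vartheta\in[0,1]$,
\begin{equation}\label{eq:subadd}
p_s(\vartheta x+(1-\vartheta)x')\le p_s(x)+p_s(x').
\end{equation}
Indeed, the left side equals $p_s(x)^\vartheta p_s(x')^{1-\vartheta}e^{\vartheta(1-\vartheta)|x-x'|^2/4s}$. The weighted arithmetic--geometric mean inequality gives
\[
a^\vartheta b^{1-\vartheta}\le\vartheta^\vartheta(1-\vartheta)^{1-\vartheta}(a+b)\le e^{-2\vartheta(1-\vartheta)}(a+b),
\]
and \eqref{eq:subadd} follows.

\begin{lemma}\label{L:barrier}
There are $\sigma\in(0,1/2]$ and a function $\psi$ such that, with $\alpha=d-2+2\sigma$,
\[
\partial_t\psi\ge D_j\Delta\psi\quad\text{for all }j,\qquad
\psi(t,x)\asymp t^{-\alpha/2}(1+|x|^2/t)^{-(d+2)/2}.
\]
For $t\ge\eps^2$, the function $\psi(t,\cdot)$ satisfies \eqref{eq:subadd}, and $\psi(t,x+y)\le C\psi(t,x)$ for $|y|\le\eps$.
\end{lemma}

\begin{proof}
Put $b=2\max_jD_j$, $w=\min(1,bt/s)^2$ and $I(t,\cdot)=\int_t^\infty w\,p_s\,ds$. Integration by parts gives
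\[
(\partial_t-D_j\Delta)I=(D_j-1)p_t+\frac2t\int_{bt}^\infty\Big(1-\frac{D_jt}s\Big)w\,p_s\,ds\ge\frac1t\int_{bt}^\infty w\,p_s\,ds .
\]
Since $p_s\le(s'/s)^{d/2}p_{s'}$ for $s\le s'$, we have $\int_t^{bt}p_s\,ds\le C\int_{bt}^{2bt}w\,p_s\,ds$. The right side of the display is thus at least $\sigma I/t$ for some $\sigma\in(0,1/2]$. Take $\psi=t^{-\sigma}I$. The two-sided bound follows by scaling, and it implies the bound on shifts. Finally, $\psi(t,\cdot)$ is a positive mixture of the $p_s$ with $s\ge t$.
\end{proof}

\begin{lemma}\label{L:pde}
Equation \eqref{eq:mf} has a unique nonnegative mild solution in $L^1\cap L^\infty$ on $[0,T]$. With $V_t=1+p_{\eps^2}*(m_t+\bar\mu_t)$, we have, for $t\le T$ and $0<s\le T$,
\[
\|P_sV_t\|_\infty\le Cs^{\sigma-1},\qquad\|\bar\mu_t\|_{L^1}+\|\bar\mu_t\|_\infty\le C,\qquad\|\phi\|_\infty+\|\bar\phi\|_\infty\le C\|f\|_\infty .
\]
\end{lemma}

\begin{proof}
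Local existence, uniqueness and positivity follow by Picard iteration. Only splittings increase the mass, so it grows at most exponentially.

Let $v=m$ or $v=\bar\mu$, and $\eps^2\le s\le C$. By Lemma~\ref{L:barrier}, the quantity $\la\psi(t_0+s-t,\cdot-x),v_t\ra$ grows at most exponentially on $[0,t_0]$. It is initially at most $C$, because $u_0\le\Lambda$. Since $\psi(s,\cdot)\ge cs^{1-\sigma}p_s$, we get $p_s*v_{t_0}\le Cs^{\sigma-1}$. This proves the first bound.

The gain terms in \eqref{eq:mf} are at most $C\|\bar\mu_t\|_\infty V_t$. For mergers, this follows by a change of variables, since one of $\vartheta$ and $1-\vartheta$ is at least $1/2$. Hence
\[
\|\bar\mu_t\|_\infty\le\Lambda+C\int_0^t(t-s)^{\sigma-1}\|\bar\mu_s\|_\infty\,ds .
\]
The singular Gronwall inequality gives the second bound and global existence. As $|\mathcal A[v_r]\phi_r|\le C\|\phi_r\|_\infty V_r$, the same argument applies to \eqref{eq:back}.
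\end{proof}

\begin{lemma}\label{L:crude}
Let $\delta\le1$. For two systems with positions $X_a$ and $X'_b$, the sum over distinct labels of $\gamma^{-1}\int_0^Tp_{\eps^2}(X_a-X'_b)\,dt$ has $L^q$ norm at most $C_q\gamma^3$, for every $q<\infty$.
\end{lemma}

\begin{proof}
Condition on the tick times, and let $n$ be the number of labels created by time $T$. A displacement always accompanies a birth or a death, so $X_a-X'_b$ jumps at most $4n$ times. Apply It\^o's formula to $\gamma^{-1}\int_0^1p_{s+\eps^2}(X_a-X'_b)\,ds$, which is at most $C\delta$. From any stopping time, the expected remaining value of the $(a,b)$ integral is at most $Cn\delta$. Iterating this bound over ordered times shows that its $q$th moment is at most $q!\,(Cn\delta)^q$ for integers $q$. Sum over at most $n^2$ pairs and use $\|n\|_{L^{3q}}\le C_q\gamma$.
\end{proof}

Taking the two systems independent, this lemma also bounds the terms that involve $m_s^a$.

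\end{document}
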